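\documentclass[10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Conformal changes of GQE metrics]{A short proof of the
Jauregui--Wylie classification for conformal changes of generalized
quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui and Wylie classified, locally and globally, the generalized
quasi-Einstein manifolds related by a non-homothetic conformal
diffeomorphism that preserves the structure. We give a short,
self-contained proof of their theorem. Its two cases come from a fact of
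calculus: a function on a product with $f_t\,f_x=0$ depends on one
variable only. The same fact gives a single completeness argument that
covers both cases.
\end{abstract}

\maketitle

\section{Introduction}

Two Einstein metrics that are conformal, but not homothetic, are locally
warped products over an interval. This theorem of Brinkmann \cite{Br} rests
on the equation $\Hess u=\psi g$, whose solutions on complete manifolds were
described by Tashiro \cite{Ta}. See \cite{KR} for the history of the subject.

Jauregui and Wylie \cite{JW} carried this theory over to the
\emph{generalized quasi-Einstein} (GQE) manifolds of Catino \cite{Ca}. These
are the tuples $(M,g,f,\alpha,\lambda)$ in which $(M,g)$ is a Riemannian
manifold of dimension $n\geq3$ and $f,\alpha,\lambda$ are functions with
\begin{equation}\label{eqn_GQE}
\Ric+\Hess f+\alpha\,df\otimes df=\lambda g.
\end{equation}
The function $f$ is the \emph{potential}. Einstein metrics, gradient Ricci
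solitons and $m$-quasi-Einstein metrics are special cases. Throughout,
manifolds are connected and all data are smooth.

\begin{definition}
Let $(M_i,g_i,f_i,\alpha_i,\lambda_i)$, $i=1,2$, be GQE manifolds. A
diffeomorphism $\phi:M_1\to M_2$ is \emph{conformal} if
$\phi^*g_2=u^{-2}g_1$ with $u>0$, and \emph{non-homothetic} if in addition
$u$ is non-constant. It is \emph{structure-preserving} if $\phi^*df_2=df_1$
and $\phi^*\alpha_2=\alpha_1$.
\end{definition}

Our purpose is to give a simpler proof of the main classification theorem of
\cite{JW}. As in that paper, a warped product may close up at one or two
poles (Definition \ref{def_wp}), and the coordinate $s$ depends on $i$.

\begin{theorem}[{\cite[Theorem 1.2]{JW}}]\label{thm_main}
Suppose that two GQE manifolds $(M_i,g_i,f_i,\alpha_i,\lambda_i)$ of
dimension $n\geq 3$ are related by a non-homothetic, structure-preserving
conformal diffeomorphism. Then each point at which
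$\alpha_i\neq\frac1{n-2}$ has a neighborhood on which, for some Riemannian
$(n-1)$-manifold $(N,g_N)$, one of the following holds for both $i=1$ and
$i=2$:
\begin{align}
g_i&=ds^2+v_i(s)^2g_N, && f_i=f_i(s);\label{eqn_base}\\
g_i&=e^{\frac{2f_i}{n-2}}\left(ds^2+v_i(s)^2g_N\right), &&
f_i\text{ a function on }N.\label{eqn_fiber}
\end{align}
If one of the two metrics is complete and $\alpha_i\neq\frac1{n-2}$
everywhere, then \eqref{eqn_base} or \eqref{eqn_fiber} holds on the whole
manifold. In both the local and the global statement:
\begin{itemize}
\item in case \eqref{eqn_base}, $g_N$ is Einstein provided that $n\geq4$ or
$\alpha_i$ is constant;
\item in case \eqref{eqn_fiber}, $g_N$ is conformal to a GQE metric with
potential $f_i$;
\item if $n=3$, we are always in case \eqref{eqn_base}.
\end{itemize}
\end{theorem}

The only earlier proof we know is the original one, and we begin as it does.
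The rescaled metric $h=e^{-\frac{2f_1}{n-2}}g_1$ satisfies
$\Hess_hu=\psi h$, so it is locally a warped product $dt^2+v(t)^2g_N$. Two
difficulties remain. The potential must be shown to depend on only one
factor, and $h$ need not be complete, so Tashiro's theorem does not apply. In
\cite{JW} these are handled by a four-case analysis of the eigenspaces of
$\Ric_h$ (Lemma 3.8), an argument that the two resulting alternatives cannot
coexist (Lemma 3.9), and a separate completeness lemma for each alternative
(Lemmas 2.9 and 2.11).

We use instead only the mixed component of the curvature equation, which says
that $f_t\,d_Nf=0$. On any product $I\times N$, this identity alone forces
$f$ to depend on one factor (Lemma \ref{lem_sep}). It is also all that one
needs to obtain a global product (Lemma \ref{lem_complete}). We can therefore
construct the product first and decide between the alternatives afterwards.
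No alternative has to be propagated from one neighborhood to another, and
the local and global statements get the same proof. The three assertions
about the fiber are read off from one formula, \eqref{eqn_RicN}.

\begin{remark}
Several ingredients are not new. The reduction to the Hessian equation is
from \cite{JW}, where the rescaling is credited to Catino and to Kotschwar.
So is the observation that $\partial_t$ and $\nabla f$ are eigenvectors of
$\Ric_h$, which is the pointwise content of the mixed equation. Lemma
\ref{lem_local} is classical. For functions on the plane, Lemma \ref{lem_sep}
is known under much weaker regularity \cite{BPPT} (see also the introduction
of \cite{MM}). Mixed components have also been used to decompose the
potential of a warped product almost soliton \cite{BT}. Our contribution is
the use of Lemma \ref{lem_sep} in this problem, together with Lemma
\ref{lem_complete}. All of these statements are proved below from textbook
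Riemannian geometry.
\end{remark}

Section \ref{sec_wp} treats the equation $\Hess u=\psi h$ and contains the
two lemmas just described. It makes no use of the GQE condition. Section
\ref{sec_GQE} applies these results to prove Theorem \ref{thm_main}.

\section{Warped products over an interval}\label{sec_wp}

In this section we recover the local results of Brinkmann and Tashiro, and
then prove a global result for metrics that are only conformal to a complete
one. For a modern treatment of the complete case, see \cite{CMM}.

\begin{definition}\label{def_wp}
A \emph{warped product over an interval} is a manifold
$(I\times N,\,dt^2+v(t)^2g_N)$ with $I$ an open interval and $v>0$. When
$(N,g_N)$ is a round sphere, we also allow a point, called a \emph{pole}, to
be added at one or both ends of $I$, provided that the result is a smooth
rotationally symmetric metric on a ball or on $S^n$.
\end{definition}

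Zero, one and two poles give the types (I), (II) and (III) of \cite{JW}.

For the rest of the section, $u$ is a non-constant function on a Riemannian
manifold $(M,h)$ of dimension $n\geq 3$ such that
\begin{equation}\label{eqn_hess}
\Hess u=\psi h
\end{equation}
for some function $\psi$. Put $v=|\nabla u|$ and $M_0=\{v>0\}$. Let
$\Phi(t,x)=\Phi_t(x)$ be the flow of the unit field $T=\nabla u/v$ on $M_0$.

\begin{definition}
A \emph{leaf} is a connected component of a level set of $u|_{M_0}$. A
\emph{box} is a set $\Phi(I\times N)$, where $N$ is a connected open subset
of a leaf, $I$ is an open interval containing $0$, and $\Phi$ is defined on
all of $I\times N$.
\end{definition}

Since $T$ is transverse to $N$ and $u$ increases strictly along
trajectories, $\Phi$ is an injective local diffeomorphism on $I\times N$.
Thus a box is open, and we identify it with $I\times N$. We write its points
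as $(t,x)$, so that $T=\partial_t$. A box need not be small.

\begin{lemma}\label{lem_local}
\begin{enumerate}
\item On every box, $u$ and $v$ depend only on $t$, and $h=dt^2+v(t)^2g_N$
for a fixed metric $g_N$ on $N$.
\item If $p$ is a critical point of $u$ and $B$ is a small geodesic ball
about $p$, then $B\setminus\{p\}$ is a box. Its trajectories are the radial
geodesics, the distance spheres are leaves, and $g_N$ is round. In
particular, critical points are isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta=h(T,\cdot)$. Substituting $du=v\theta$ in \eqref{eqn_hess}
and using $|\theta|=1$ gives
\[
dv=\psi\theta,\qquad \nabla\theta=\frac{\psi}{v}\,(h-\theta\otimes\theta).
\]
So $\theta$ is closed. It equals $1$ on $\partial_t$ and pulls back to zero
on $\{0\}\times N$, hence $\theta=dt$. Therefore $u$ and $v$ depend only on
$t$, $v'=\psi$, and $h=dt^2+h_t$ for metrics $h_t$ on $N$. Finally,
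$\partial_th_t=L_Th=2\nabla\theta=2(v'/v)h_t$, so $g_N=v^{-2}h_t$ is
independent of $t$.

(2) Applied to \eqref{eqn_hess}, the identity
$\operatorname{div}\Hess u=d\Delta u+\Ric(\nabla u,\cdot)$ gives
$(n-1)\,d\psi=-\Ric(\nabla u,\cdot)$. Together with \eqref{eqn_hess}, this is
a homogeneous linear ODE for $(\nabla u,\psi)$ along any curve. As $u$ is
non-constant and $\nabla u(p)=0$, we get $\psi(p)\neq0$. Replacing $u$ by
$-u$ if necessary, assume $\psi>0$ on $B$.

Along a unit speed geodesic $\gamma(r)$ starting at $p$, equation
\eqref{eqn_hess} integrates to
$\nabla u=\left(\int_0^r\psi\circ\gamma\right)\gamma'$. Thus $T=\partial_r$
on $B\setminus\{p\}$. By the Gauss lemma $u$ is constant on each distance
sphere, and the sphere, being compact, is a whole leaf. So $B\setminus\{p\}$
is a box, and $h=dr^2+v^2g_N$ by (1). As $r\to0$, the metrics $r^{-2}v^2g_N$
converge to that of the unit sphere in $T_pM$, while $v/r\to\psi(p)$. Hence
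$\psi(p)^2g_N$ is the metric of that sphere.
\end{proof}

Next we consider a second function $f$ whose gradient is, at each point,
either orthogonal or parallel to $\nabla u$:
\begin{equation}\label{eqn_alt}
h(\nabla f,\nabla u)\;df\wedge du=0.
\end{equation}
On a box this reads $f_t\,d_Nf=0$, where $f_t=\partial_tf$ and $d_N$ is the
differential along $N$.

\begin{lemma}\label{lem_sep}
If $f_t\,d_Nf=0$ on a box, then $f=f(t)$ on the whole box or $f=f(x)$ on the
whole box.
\end{lemma}

\begin{proof}
Let $X$ be a vector field on $N$. On the open set $\{f_t\neq0\}$ we have
$Xf=0$, and so $Xf_t=\partial_t(Xf)=0$ there. Hence
$X(f_t^3)=3f_t^2\,Xf_t$ vanishes everywhere. Since $N$ is connected, $f_t$
depends only on $t$, that is, $f=a(t)+b(x)$. Now $a'(t)\,db(x)=0$ for all $t$
and all $x$, so $a$ or $b$ is constant.
\end{proof}

The case $f=0$ of the next lemma is Tashiro's theorem.

\begin{lemma}\label{lem_complete}
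Suppose that $f$ satisfies \eqref{eqn_alt} on $M$ and that $g=e^{2f}h$ is
complete. Then $M_0$ is a single box, and $(M,h)$ is a warped product over an
interval whose poles are the critical points of $u$.
\end{lemma}

\begin{proof}
We first show that all trajectories starting on a given leaf have the same
maximal interval of existence in $M_0$. Let $\tau(x)\in(0,\infty]$ be the
forward existence time. Let $N$ be a connected, relatively compact, open
subset of the leaf, and put $\tau_0=\inf_N\tau>0$. Suppose that
$\tau(y)>\tau_0$ for some $y\in N$. Then
$\Gamma=\Phi([0,\tau_0]\times\{y\})$ is a compact arc in $M_0$.

The set $W=\Phi([0,\tau_0)\times N)$ lies in a box. By Lemma \ref{lem_local},
every value of $v$ on $W$ is taken on $\Gamma$. By Lemma \ref{lem_sep}, every
value of $f$ on $W$ is taken on $\Gamma\cup\overline N$. So there are
constants with $v\geq c>0$ and $|T|_g=e^f\leq C$ on $W$, and $W$ is contained
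in
\[
K=\{q\in M:\ v(q)\geq c,\ \ d_g(q,\overline N)\leq C\tau_0\}.
\]
By the Hopf--Rinow theorem, $K$ is a compact subset of $M_0$. Trajectories
starting in $K$ therefore exist for a uniform time $\varepsilon>0$. This
gives $\tau\geq\tau_0+\varepsilon$ on $N$, a contradiction. Hence $\tau$ is
locally constant, and so constant, on the leaf. Replacing $u$ by $-u$ gives
the same for the backward existence time.

It follows that the union $U_L$ of the maximal trajectories through a leaf
$L$ is a box. If $U_L$ meets $U_{L'}$, then $\Phi_t(x)\in L'$ for some
$x\in L$ and some $t$. The sets $\Phi_t(L)$ and $\Phi_{-t}(L')$ are connected
and lie in level sets of $u$, so $\Phi_t(L)\subset L'$ and
$\Phi_{-t}(L')\subset L$. Thus $U_L=U_{L'}$. The open sets $U_L$ therefore
partition $M_0$, which is connected because critical points are isolated. So
$M_0=U_L=I\times L$ for every leaf $L$.

In particular, every trajectory crosses each small sphere about a critical
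point $p$. By Lemma \ref{lem_local}(2), the fiber is then a round sphere and
all trajectories converge to $p$ at the same finite end of $I$. Near that end
the box coordinates are polar coordinates about $p$, up to a shift and a
change of sign of $t$. So $p$ is a pole. Distinct critical points occupy
distinct ends, by uniqueness of limits.
\end{proof}

\section{Structure-preserving conformal changes}\label{sec_GQE}

We now prove Theorem \ref{thm_main}. For symmetric $2$-tensors, write
$A\equiv A'$ if $A-A'$ is a function times the metric. This relation depends
only on the conformal class. We need two standard formulas
\cite[1.159 and 9.106]{Be}. For a metric $g$ in dimension $m$ and a function
$w>0$,
\begin{equation}\label{eqn_conf}
\Ric_{w^{-2}g}\equiv\Ric_g+(m-2)\,w^{-1}\Hess_gw.
\end{equation}
For $h=dt^2+v(t)^2g_N$ in dimension $n$,
\begin{equation}\label{eqn_wp}
\Ric_h=-(n-1)\frac{v''}{v}\,dt^2+\Ric_{g_N}
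-\left(vv''+(n-2)(v')^2\right)g_N.
\end{equation}

\begin{proposition}[{cf.\ \cite[Proposition 3.1]{JW}}]\label{prop_h}
A metric $g$ in dimension $m\geq3$ satisfies \eqref{eqn_GQE} for some
$\lambda$ if and only if $h=e^{-\frac{2f}{m-2}}g$ satisfies
$\Ric_h\equiv\left(\frac1{m-2}-\alpha\right)df\otimes df$.
\end{proposition}

\begin{proof}
With $w=e^{\frac f{m-2}}$, formula \eqref{eqn_conf} reads
$\Ric_h\equiv\Ric_g+\Hess_gf+\frac1{m-2}\,df\otimes df$.
\end{proof}

\subsection{The equation for $u$}
Assume the hypotheses of Theorem \ref{thm_main}, and use the diffeomorphism
to identify $M_1$ and $M_2$ with one manifold $M$. Then $g_2=u^{-2}g_1$ with
$u$ non-constant, $\alpha_1=\alpha_2=\alpha$, and $f_2-f_1$ is constant.
Adding a constant to $f_2$ affects neither \eqref{eqn_GQE} nor the
conclusion, since a constant factor in \eqref{eqn_fiber} can be absorbed in
$s$ and $v_2$. So we may assume $f_1=f_2=f$. Put
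\[
h=e^{-\frac{2f}{n-2}}g_1,\qquad \beta=\frac1{n-2}-\alpha.
\]
Proposition \ref{prop_h}, applied to $g_1$, gives a function $Q$ with
\begin{equation}\label{eqn_Rich}
\Ric_h=\beta\,df\otimes df+Qh.
\end{equation}
Applied to $g_2$, it gives
$\Ric_{u^{-2}h}\equiv\beta\,df\otimes df\equiv\Ric_h$. By \eqref{eqn_conf},
$\Hess_hu\equiv0$. This is \eqref{eqn_hess}, so section \ref{sec_wp} applies
to $(M,h)$ and $u$.

\subsection{Form of $f$ and $g_N$ on a box}

\begin{lemma}\label{lem_box}
On a box where $\beta$ does not vanish, $f$ satisfies \eqref{eqn_alt}, and
one of the following holds:
\begin{enumerate}
\item[(a)] $f=f(t)$, and $g_N$ is Einstein if $n\geq4$ or $\alpha$ is
constant;
\item[(b)] $f=f(x)$ is non-constant, $n\geq4$, and $e^{\frac{2f}{n-3}}g_N$
is GQE with potential $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare \eqref{eqn_wp} with \eqref{eqn_Rich}. The mixed components give
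$\beta f_t\,d_Nf=0$. So \eqref{eqn_alt} holds, and $f=f(t)$ or $f=f(x)$ by
Lemma \ref{lem_sep}. The $dt^2$ components give
$Q=-(n-1)v''/v-\beta f_t^2$. The components along $N$ then give, at every
$(t,x)$,
\begin{equation}\label{eqn_RicN}
\begin{split}
\Ric_{g_N}&=\beta\,d_Nf\otimes d_Nf+Pg_N,\\
P&=(n-2)\left((v')^2-vv''\right)-\beta v^2f_t^2.
\end{split}
\end{equation}

Suppose $f=f(t)$. Then $\Ric_{g_N}=P(0,\cdot)\,g_N$. The function
$P(0,\cdot)$ is constant by Schur's lemma if $n\geq4$, and by its formula if
$\alpha$ is constant. This is (a).

Otherwise $f=f(x)$ is non-constant. If $n=3$, then $N$ is a surface, so
$\Ric_{g_N}$ is a multiple of $g_N$. By \eqref{eqn_RicN} the same is true of
$\beta\,d_Nf\otimes d_Nf$. This tensor has rank at most one, so it vanishes
and $f$ is constant, a contradiction. Thus $n\geq4$. Now \eqref{eqn_RicN} at
$t=0$ and Proposition \ref{prop_h} with $m=n-1$ show that
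$e^{\frac{2f}{n-3}}g_N$ is GQE with potential $f$, with
$\frac1{n-3}-\beta(0,\cdot)$ in the role of $\alpha$. This is (b).
\end{proof}

\subsection{Local and global form of $g_1$ and $g_2$}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For the local statement at a point $p$, let $U$ be a box containing $p$ if
$du(p)\neq0$, and a ball as in Lemma \ref{lem_local}(2) if $du(p)=0$. Choose
it small enough that $\beta\neq0$ on $U$.

For the global statement, let $U=M$. The theorem is symmetric in $g_1$ and
$g_2$, so we may assume that $g_1=e^{\frac{2f}{n-2}}h$ is complete. Equation
\eqref{eqn_alt} holds on every box by Lemma \ref{lem_box}, and trivially at
the critical points of $u$. Thus Lemma \ref{lem_complete} applies, with
$\frac f{n-2}$ in place of $f$.

In either setting, $U$ consists of a single box and at most two poles, and
$h=dt^2+v(t)^2g_N$. Apply Lemma \ref{lem_box} to this box. If there is a pole
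then (a) holds, since a function that is constant on each trajectory is equal
everywhere to its value at the pole.

Put $w_1=1$ and $w_2=1/u(t)$, so that $g_i=e^{\frac{2f}{n-2}}w_i^2h$. For any
positive function $\rho(t)$, the substitution $ds=\rho\,dt$ gives
\[
\rho^2h=ds^2+(\rho v)^2g_N.
\]
In case (a), take $\rho=e^{\frac f{n-2}}w_i$ to obtain \eqref{eqn_base}. Here
$\rho$ is smooth and positive on all of $U$, so poles remain poles. In case
(b), take $\rho=w_i$ to obtain \eqref{eqn_fiber}. The last three assertions
of the theorem are contained in (a) and (b).
\end{proof}

\begin{remark}
The hypothesis $\beta\neq0$ was used only to cancel $\beta$ from
$\beta f_t\,d_Nf=0$ and, when $n=3$, from $\beta\,d_Nf\otimes d_Nf=0$. By
continuity, it is enough that $\alpha\neq\frac1{n-2}$ on a dense subset of
$M$. Under this weaker assumption the local conclusion holds at every point,
and the global conclusion holds if either metric is complete.
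\end{remark}

\begin{remark}
The applications to solitons in \cite{JW} also use that $Q$ is constant in
case (b). This too follows from \eqref{eqn_RicN}. Evaluating it on a non-zero
vector in the kernel of $d_Nf$ shows that $P$ is independent of $t$. Hence
$0=P'=-(n-2)v^2(v''/v)'$, and $Q=-(n-1)v''/v$ is constant.
\end{remark}

\end{document}
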